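# Rebound of Slow Vortex Lines in an Elongated Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytic theory of the collision of two solitonic vortices in a three-dimensional cigar-shaped Bose-Einstein condensate (BEC). Each line has a negative mass and a positive moment of inertia, and the pair interacts through a screened, angle-dependent potential. We show that sufficiently slow, nonspinning lines rebound without reconnecting at every relative angle except the parallel one. The distance of closest approach and the outgoing speed obey explicit bounds. In the Thomas-Fermi limit the crossover from rebound to contact occurs at a velocity proportional to $(\hbar/mR)\sqrt{\ln(R/\xi)}$, where $R$ is the radius and $\xi$ the healing length. For lines that pass each other without intersecting, a sum rule gives the shift of the trajectories in closed form.

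---

Collisions between quantized vortices govern the decay of superfluid flow. In a uniform fluid, two lines that come close generally reconnect [1,2]. Boundaries can change this outcome. In an elongated condensate a vortex lies across the long axis and its flow is screened over a distance comparable to the radius [3,4]. Such solitonic vortices therefore have a definite velocity and orientation before and after they meet.

Serafini *et al.* [5] followed their motion in real time. They found shifted trajectories in slow encounters and equal lifetimes for one and two vortices, and they called for a theory that includes the relative velocity. Later experiments and Gross-Pitaevskii (GP) simulations identified rebounds, double reconnections and ejections [6,7]. Ref. [6] explained the rebound qualitatively by a rotation toward the antiparallel configuration, and located its threshold numerically for orthogonal lines at two chemical potentials. Analytic work has treated the spinning of one tilted line [8], a vortex in a two-dimensional channel [9], and filaments in a Gaussian cloud [10]. To our knowledge, no theory predicts how the three-dimensional collision depends on angle, speed and condensate size.

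Here we obtain such a theory for slow collisions. The equations of motion follow from an asymptotic expansion of GP theory at small velocity, and our statements about their solutions are proved. All derivations are in the Supplemental Material.

We consider a cylinder with Thomas-Fermi (TF) density $n=n_0(1-r^2/R^2)$ and set $L=\ln(R/\xi)$. This describes the center of a long trap, provided the orbit amplitude is much larger than the interaction range. Vortex $j$ has axial position $z_j$ and azimuth $\theta_j$. The conjugate momenta $P_j$ and $l_j$ are measured from their values for a vortex at rest. Let $Z=z_2-z_1>0$, and let $\alpha=\theta_2-\theta_1$ be the angle between the oriented lines, so that $\alpha=\pi$ is antiparallel. For slow, distant vortices

$$
H=\sum_{j=1,2}\left(-\frac{P_j^2}{2M}+\frac{l_j^2}{2I}\right)+A\cos\alpha\;e^{-kZ}. \tag{1}
$$

In the TF limit

$$
k=\frac{2.355}{R},\qquad A=13.4\,\frac{\hbar^2n_0R}{m},\qquad M=\frac{8\pi mn_0R^3}{5L},\qquad I=\frac{MR^2}{7}. \tag{2}
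$$

The form of Eq. (1) and the values of $k$ and $A$ do not rely on logarithmic accuracy. The values of $M$ and $I$ do, and they include the bending of the line. The coefficients enter the relative motion through

$$
v_0=\sqrt{\frac{4A}{M}}=3.26\,\frac{\hbar\sqrt L}{mR},\qquad \kappa=\frac{k^2I}{M}=0.793. \tag{3}
$$

With $u=kZ$, $\varphi=\pi-\alpha$, and time in units of $\sqrt2/(kv_0)$, Hamilton's equations become

$$
u''=e^{-u}\cos\varphi,\qquad \kappa\varphi''=-e^{-u}\sin\varphi. \tag{4}
$$

The same equations describe distant bright solitons of generalized nonlinear Schrödinger equations, with their relative phase in place of $\alpha$ [11]. That work concentrates on chaotic scattering near the integrable value $\kappa=1$ [12]. We need instead bounds that hold at a finite distance from $\kappa=1$ and at every angle.

The mechanism can be read from Eq. (4). Since the moment of inertia is positive, the torque turns the lines toward $\alpha=\pi$, where their energy is lowest. Since the mass is negative, this negative energy repels them. The question is whether the rotation always acts in time.

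*(i) It does.* Let the lines come from infinity with relative speed $v$ and relative spin $|\dot\alpha|<v\sqrt{M/I}$. For every $\kappa>0$, all such solutions of Eq. (4), apart from a set of measure zero, have exactly one turning point and then separate. Without initial spin, the only exception is $\alpha=0$.

The reason is that Eq. (4) is scale invariant. Lowering $v$ leaves the history of the angle unchanged and moves the whole encounter outward by $(2/k)\ln(v_0/v)$. Slow lines thus turn around while still far apart, where Eq. (1) is accurate. In particular, slow orthogonal lines do not reconnect. This conclusion does not depend on the numerical values in Eq. (2).

*(ii) The rebound can be quantified at every angle.* For nonspinning lines with initial angle $0<\alpha\le\pi$, the minimum separation is

$$
Z_{\min}=\frac1k\ln\!\left[F(\alpha)\,\frac{v_0^2}{v^2}\right], \tag{5}
$$

where $F\le1$ is independent of $v$. Let $1/2<\kappa\le1$ and $\epsilon=1/\kappa-1$. Then

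$$
\sqrt{1-\epsilon^2}\,\sin^2\frac\alpha2\;\le\;F\;\le\;\sin^2\frac\alpha2+\frac{(\pi-2)(1-\kappa)}{4}+\frac{(1-\kappa)^2}{4\kappa}. \tag{6}
$$

The ratio $Y=v_{\rm out}^2/v^2$ of the squared outgoing and incoming speeds satisfies

$$
Y\ge1,\qquad Y(Y-1)\le\kappa\epsilon^2/F^2. \tag{7}
$$

For the values in Eq. (3), these bounds give

$$
0.96\sin^2(\alpha/2)\le F\le\sin^2(\alpha/2)+0.073 .
$$

For $\alpha\ge\pi/2$ the speed increases by less than 10%. It cannot decrease, because any spin left by the collision takes its energy from a motion with negative mass.

At $\kappa=1$ the bounds coincide, and the solution is the familiar one of soliton theory [12],

$$
e^{kZ+i\varphi}=\frac{v_0^2}{v^2}\cosh^2\frac{kvt-i\varphi_0}{2}, \tag{8}
$$

where $\varphi_0$ is the initial value of $\varphi$. The lines are antiparallel at closest approach. If they cannot be told apart in an image, the event looks like a crossing in which each trajectory is advanced by $(2/k)\ln(v_0/2v)$. For any $\kappa$, scale invariance gives the same logarithmic growth of the shift, plus a constant that depends on $\alpha$.

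*(iii) The rebound threshold scales as $\sqrt L$.* For $L\to\infty$ at fixed $v/v_0$, Eq. (1) remains valid down to $Z\ll R$ once its last term is replaced by the full interaction energy. The outcome then depends only on $\alpha$ and $v/v_0$. For each $0<\alpha<\pi$, nonspinning lines rebound when $v/v_0$ is small enough and reach contact when it is large enough. Two vortices with relative orbit amplitude $r_{\rm o}$ meet at the trap center with $v=\sqrt{10}\,Lr_{\rm o}\hbar/(mR)$. The crossover therefore occurs at

$$
v\propto\frac{\hbar\sqrt L}{mR},\qquad r_{\rm o}\propto\frac1{\sqrt L}, \tag{9}
$$

with coefficients that depend only on the angle.

*(iv) Fly-by collisions obey a sum rule.* A line lying in a transverse plane divides the cross section in two. Let $D_j$ be the part through which its flow points along $+z$. Let $\eta_j$ and $\eta_{12}$ be the fractions of the linear density $n_1$ contained in $D_j$ and in $D_1\cap D_2$. For lines of any shape, the hydrodynamic interaction energy $U$ satisfies

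$$
W\equiv\int_{-\infty}^{\infty}U\,dZ=\frac{h^2n_1}{m}\,(\eta_{12}-\eta_1\eta_2). \tag{10}
$$

Suppose that two fast, nonspinning lines have projections that do not intersect. Then, to first order in $1/L$, they exchange no net angular momentum, and their shifts are independent of $\alpha$. For example, if $D_1\subset D_2$ and $v=v_1-v_2>0$,

$$
\delta z_1=\frac{h(1-\eta_2)}{mv}+\frac{h^2n_1\,\eta_1(1-\eta_2)}{mM_1v^2}, \tag{11}
$$

where $-M_1$ is the inertial mass of vortex 1 at its own velocity.

We now compare with published data. For orthogonal lines, the simulations of Ref. [6] place the end of the rebound regime at $0.25<r_{\rm o}<0.28$ for $R/\xi=10$, and at $0.22<r_{\rm o}<0.25$ for $R/\xi=20$. Multiplying by $\sqrt L$ gives $0.38$–$0.42$ and $0.38$–$0.43$. This agrees with Eq. (9), although two values of $L$ cannot establish an exponent.

The prefactor is not reproduced by setting $Z_{\min}=0$ in Eq. (5), which gives a threshold almost twice too large. The simulated threshold corresponds instead to $Z_{\min}\approx R/2$. At this distance, and with $L\le3$, higher transverse modes and deformations of the lines need not be small.

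For the sodium condensates of Ref. [5], Eq. (3) gives $v_0=1.3$–$1.9$ mm/s. With the prefactor taken from the simulations, the threshold for orthogonal lines is about $0.5$–$0.75$ mm/s. The measured mean velocities were about $0.5$ mm/s for shifted trajectories and $1.1$ mm/s for unperturbed ones. Result (i) also shows that slow collisions preserve the number of vortices without any double reconnection.

Our results make the slow collision a predictive problem, and Eqs. (5)–(7) can be tested with orientation-resolved imaging [6,8]. We have not determined the prefactor in Eq. (9), the evolution after contact, or the shorter lifetime of three vortices.

---

# SUPPLEMENTAL MATERIAL

## Interaction energy

Outside the cores, the phase of a slow flow obeys $\nabla\cdot(n\nabla S)=0$. Define $\langle f,g\rangle=\int nfg\,d^2r$ over a cross section. Let $e_a$ be the real, bounded, orthonormal solutions of

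$$
-\nabla_\perp\cdot(n\nabla_\perp e_a)=k_a^2\,n\,e_a ,
$$

with $e_0$ constant and $k_0=0$. Let $\chi_j$ be the indicator function of $D_j$ and $c_{ja}=\langle e_a,\chi_j\rangle$. The phase of a line in the plane $z=z_j$ is

$$
S_j=-\pi\,{\rm sgn}(z-z_j)\sum_a c_{ja}\,e_a\,e^{-k_a|z-z_j|}.
$$

Indeed, this function solves the equation on both sides of the plane and has a continuous normal derivative. It jumps by $-2\pi$ across $D_j$ and nowhere else.

In the cross term $(\hbar^2/m)\int n\nabla S_1\cdot\nabla S_2$, the axial and transverse contributions cancel between the two planes and add outside them. The result is

$$
U=\frac{2\pi^2\hbar^2}{m}\sum_{a\ne0}k_a\,c_{1a}c_{2a}\,e^{-k_a|Z|}. \tag{S1}
$$

Integration over $Z$ gives $(h^2/m)\sum_{a\neq0}c_{1a}c_{2a}$. By completeness the sum equals $n_1(\eta_{12}-\eta_1\eta_2)$, which proves Eq. (10).

The smallest nonzero $k_a$, denoted by $k$, belongs to the lowest dipole doublet $f(r)\sin\theta$, $f(r)\cos\theta$. Higher angular harmonics have a larger centrifugal term. The radial derivative of a nonconstant axisymmetric mode solves the dipole equation with the additional positive potential $-(\ln n)''$, so these modes also lie higher. For two diameters, Eq. (S1) therefore gives

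$$
U=A\cos\alpha\,e^{-kZ}+O(e^{-k'Z}),\qquad A=\frac{2\pi^2\hbar^2kc^2}{m},
$$

where $k'>k$ and $c$ is the overlap of a half disk with the normalized dipole mode aligned with it.

To evaluate the constants, set $R=1$, $\lambda=k^2$ and $f=r\sum_jg_jr^{2j}$, with $g_0=1$ and $g_{-1}=0$. The radial equation gives

$$
4(j+1)(j+2)\,g_{j+1}=(4j^2+8j+2-\lambda)\,g_j+\lambda g_{j-1}.
$$

Regularity at $r=1$ selects the solution whose ratios $q_j=g_j/g_{j-1}$ tend to zero. Hence

$$
8q_1=2-\lambda,\qquad q_j=\frac{-\lambda}{4j^2+8j+2-\lambda-4(j+1)(j+2)\,q_{j+1}} .
$$

This continued fraction gives $\lambda=5.548$ and

$$
f=r\,(1-0.4435r^2+0.0750r^4-0.0068r^6+0.0004r^8-\dots),
$$

which is nodeless, as the lowest mode must be. Term-by-term integration yields

$$
\int_0^1(1-r^2)f\,r\,dr=0.1102,\qquad \int_0^1(1-r^2)f^2r\,dr=0.05384 .
$$

Thus $c^2=(4/\pi)\,0.2257\,n_0R^2$, and $k$ and $A$ take the values in Eq. (2).

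The form of the interaction also follows directly from the GP equation by the momentum-flux method [13], without any model of the cores. Linearization about the real ground state gives the same phase equation, with $n$ the exact density. Amplitude perturbations decay faster when $R\gg\xi$. Between the vortices, up to a constant,

$$
S=-\pi c\left[\hat e_1e^{-k(z-z_1)}-\hat e_2e^{-k(z_2-z)}\right],
$$

where $\hat e_j\propto f(r)\sin(\theta-\theta_j)$ is normalized and $c$ now denotes the exact tail amplitude. The fluxes of momentum and angular momentum through the midplane are

$$
\frac{\hbar^2}{2m}\int n\left[(\partial_zS)^2-|\nabla_\perp S|^2\right]d^2r=kA\cos\alpha\,e^{-kZ},
$$

$$
\frac{\hbar^2}{m}\int n\,\partial_\theta S\,\partial_zS\,d^2r=A\sin\alpha\,e^{-kZ}.
$$

The uniform part of the phase adds a pressure term $-\hbar n_1\partial_tS$. This term converts the momentum of the atoms into the canonical momentum of the vortex. The two fluxes are therefore the force and torque of Eq. (1).

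The neglected terms are small for the following reasons. During a rebound at fixed $\alpha$, one has $e^{-kZ}=O(v^2)$, and the time scale is $1/(kv)$.

- Higher modes give relative corrections $O(v^{2(k'/k-1)})$.
- Terms of higher order in the tails, their velocity dependence, and the lag of the internal modes give corrections that are at most $O(v)$.
- A changing phase step radiates a flow of order $\dot P/(mn_1c_s)=O(v^2)$, where $c_s$ is the sound speed. This is small compared with $v$.

All these corrections vanish as $v\to0$ at fixed $R/\xi$.

## Mass and moment of inertia

These coefficients follow from the standard line theory [10,14], valid to logarithmic accuracy. The energy is $\sigma\int(n/n_0)\,ds$, with $\sigma=\pi\hbar^2n_0L/m$. Set $R=1$ and $\rho=1-x^2$. For small displacements $y(x),z(x)$ of a line along $x$, the energy changes by

$$
E_2=\frac\sigma2\int_{-1}^1\left[\rho\,(y_x^2+z_x^2)-2y^2\right]dx .
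$$

Up to signs fixed by the orientation,

$$
P=hn_0\int\rho\,y\,dx,\qquad l=hn_0\int\rho\,xz\,dx .
$$

At fixed $P$ and $l$, the stationary shapes satisfy $-(\rho y_x)_x-2y\propto\rho$ and $-(\rho z_x)_x\propto x\rho$. Apart from a translation and a rotation, they are

$$
y=b_1(1+x^2),\qquad z=b_2(x-x^3/3).
$$

Substitution gives

$$
P=\tfrac85hn_0b_1,\qquad l=\tfrac8{35}hn_0b_2,\qquad E_2=-\tfrac{16}5\sigma b_1^2+\tfrac{16}{35}\sigma b_2^2 .
$$

Hence $M=\frac25(hn_0)^2/\sigma$ and $I=M/7$, as in Eq. (2).

The remaining deformations are stable. The $z$ part of $E_2$ is nonnegative. Expanding $y$ in Legendre polynomials with coefficients $y_\nu$, the $y$ part is

$$
\sigma\sum_\nu\frac{\nu(\nu+1)-2}{2\nu+1}\,y_\nu^2 .
$$

The constraint $P=0$ imposes $y_0=y_2/5$. The sum is then positive except for the rotation $\nu=1$. The internal modes thus have real frequencies, of order $L\hbar/(mR^2)$ or higher, and follow a slow collision adiabatically.

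In a trap with axial radius $R_z$, the rest energy is $\frac43\sigma R\,(1-z^2/R_z^2)^{3/2}$. Small orbits then have angular frequency $\sqrt{5/2}\,L\hbar/(mRR_z)$, which gives the relation between $v$ and $r_{\rm o}$ used above. As a check on $M$, the corresponding period is $0.95$ times the straight-line formula of Ref. [5], and the measured ratio is $0.97\pm0.04$.

## Rebound of slow vortices

We prove (i). Put $w=e^{-u}$. Equation (4) conserves

$$
E=\tfrac12u'^2-\tfrac12\kappa\varphi'^2+w\cos\varphi .
$$

On the incoming asymptote $E=[v^2-(I/M)\dot\alpha^2]/v_0^2$, which is positive by assumption. Define

$$
q=e^{u/2},\qquad G=\frac{\kappa\varphi'^2}{2w}+1-\cos\varphi .
$$

Differentiation gives

$$
q''=\frac q2\left(E+\frac{\kappa\varphi'^2}2\right)\ge\frac{Eq}{2},\qquad G'=\frac{\kappa\varphi'^2u'}{2w}. \tag{S2}
$$

So $q$ is strictly convex, and $G$ does not increase during the approach.

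If $q'$ vanishes, it does so once. Then $u$ is bounded below, the solution exists for all times, and Eq. (S2) gives $u\ge\sqrt{2E}\,|t|-{\rm const}$. The forces are integrable, so the lines separate with constant asymptotic velocities. This is a rebound.

Suppose instead that $u'<0$ throughout. Following the blow-up method of celestial mechanics [15], set $a=qu'$, $b=q\varphi'$ and $d\tau=dt/q$. Then

$$
a_\tau=\cos\varphi+\frac{a^2}2,\qquad b_\tau=-\frac{\sin\varphi}\kappa+\frac{ab}2,\qquad \varphi_\tau=b, \tag{S3}
$$

and $q_\tau=aq/2$. Energy conservation becomes

$$
\frac{a^2}{2}-\frac{\kappa b^2}{2}+\cos\varphi=Eq^2,\qquad\text{so that}\qquad a_\tau=\frac{\kappa b^2}{2}+Eq^2>0 .
$$

Now $a$ is negative and increasing, $q$ is decreasing, and $b$ is bounded because $G$ is. The solution therefore exists for all $\tau>0$, and $\int(b^2+q^2)\,d\tau$ is finite. Since the derivatives are bounded, $b\to0$ and $q\to0$.

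Since $b_{\tau\tau}$ is also bounded, $b_\tau\to0$, and hence $\sin\varphi\to0$. The energy relation then forces $\cos\varphi\to-1$ and $a\to-\sqrt2$.

Thus the solution tends to the fixed point $(a,b,\varphi)=(-\sqrt2,0,\pi)$ of Eq. (S3), with $\varphi$ taken modulo $2\pi$. Its exponents are $-\sqrt2$ and the two roots of $s^2+s/\sqrt2-1/\kappa=0$. One root is positive and the other negative. The stable manifold has codimension one and therefore measure zero.

Finally, $G=2$ at this fixed point. Without initial spin, $\varphi'=O(w)$ as $t\to-\infty$, so $G$ starts from $1-\cos\varphi_0$. This is less than $2$ unless $\alpha=0$. As $G$ cannot increase during the approach, the fixed point is not reached, which completes the proof.

## Closest approach and outgoing speed

We prove (ii). Here $E=v^2/v_0^2$. Let $w_*$ be the value of $w$ at the turning point, and set $F=E/w_*$, which gives Eq. (5). The symmetry $u(t)\to u(st)-2\ln s$, $\varphi(t)\to\varphi(st)$ shows that $F$ is independent of $v$. At the turning point $F=1-G\le1$.

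For $\varphi_0=0$ the angle stays constant and $F=Y=1$. For $\kappa=1$, Eq. (8) gives $F=\cos^2(\varphi_0/2)$ and $Y=1$. We may therefore assume $0<\varphi_0<\pi$ and $0<\epsilon<1$.

Put $p=-u'$ and $\omega=-\varphi'$. Then

$$
w'=pw,\qquad p'=-w\cos\varphi,\qquad \kappa\omega'=w\sin\varphi .
$$

Consider two extensions of the second integral of the case $\kappa=1$ [11],

$$
J=p\omega-w\sin\varphi,\qquad K=\kappa p\omega-w\sin\varphi .
$$

Both vanish at $t=-\infty$, and

$$
J'=\epsilon\,w'\sin\varphi,\qquad K'=(1-\kappa)\,w\,\omega\cos\varphi. \tag{S4}
$$

*Before alignment.* As long as $\varphi>0$ and $p>0$, we have $\omega>0$ and $J>0$. The condition $J>0$ prevents $p$ from vanishing while $\varphi>0$. The lines therefore reach $\varphi=0$ before the turning point. We label this instant by the subscript 1.

Let $\Phi=w+p^2/(1+\cos\varphi)$. Direct differentiation gives

$$
\Phi'=-\frac{pJ\sin\varphi}{(1+\cos\varphi)^2}\le0 .
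$$

Comparing instant 1 with $t=-\infty$, we find

$$
w_1+\frac{p_1^2}2\le\frac{E}{\cos^2(\varphi_0/2)}. \tag{S5}
$$

Next, Eq. (S4) gives $K=(1-\kappa)\int_\varphi^{\varphi_0}w\cos\psi\,d\psi$ along the trajectory. Since $w$ increases with time,

$$
K\le0\quad(\varphi\ge\pi/2),\qquad K\le(1-\kappa)\,w\,(1-\sin\varphi)\quad(\varphi\le\pi/2).
$$

At $\varphi=0$ this yields

$$
p_1\omega_1\le\epsilon w_1. \tag{S6}
$$

By Eq. (S2), $dG/d\varphi=(\sin\varphi+K/w)/2$. Integrating from $\varphi_0$, where $G=1-\cos\varphi_0$, down to $0$ gives

$$
G_1\ge\sin^2\frac{\varphi_0}2-\frac{(1-\kappa)(\pi-2)}4. \tag{S7}
$$

*After alignment.* While $\omega\ge0$ and the lines still approach, $\varphi$ is negative and $J$ decreases. Therefore

$$
w|\sin\varphi|\le J\le p_1\omega_1\le\epsilon w ,
$$

and by continuity $|\varphi|\le\arcsin\epsilon$. If $\omega$ vanishes before the turning point, then $G=1-\cos\varphi$ at that instant. Since $G$ does not increase, the same bound holds afterward.

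Thus $\cos\varphi\ge\sqrt{1-\epsilon^2}$ up to the turning point. Integrating $d(p^2/2)=-\cos\varphi\,dw$ gives

$$
\sqrt{1-\epsilon^2}\,(w_*-w_1)\le\frac{p_1^2}2\le w_*-w_1. \tag{S8}
$$

*The bounds.* The left inequality in Eq. (S8), together with Eq. (S5), gives

$$
w_*\le\frac{E}{\sqrt{1-\epsilon^2}\,\cos^2(\varphi_0/2)} .
$$

Since $\cos(\varphi_0/2)=\sin(\alpha/2)$, this is the lower bound in Eq. (6).

For the upper bound, put $X=p_1^2/(2w_1)$, so that $E=w_1(1+X-G_1)$. The right inequality in Eq. (S8) gives

$$
F\le1-\frac{G_1}{1+X}\le1-G_1+G_1X .
$$

By Eq. (S6), $G_1X=\kappa p_1^2\omega_1^2/(4w_1^2)\le\kappa\epsilon^2/4$. Inserting Eq. (S7) completes the proof of Eq. (6).

On the outgoing asymptote, $u'^2=2EY$ and $\kappa\varphi'^2=2E(Y-1)$. Hence $Y\ge1$ and $J^2=4E^2Y(Y-1)/\kappa$. The total variation of $w$ is $2w_*$, so Eq. (S4) gives $|J|\le2\epsilon w_*=2\epsilon E/F$. This proves Eq. (7).

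## Threshold velocity

We derive (iii). Let $L\to\infty$ at fixed $v/v_0$. The amplitudes $b_1$ and $b_2$ are then $O(L^{-1/2})$. The collision rate is smaller than the internal frequencies by a factor of the same order. To leading order the lines remain diameters, and Eq. (1) holds with the full potential (S1).

This potential is independent of $L$, while $M$ and $I$ are both proportional to $1/L$. When time is measured in units of $R/v_0$, the logarithm drops out of the equations. The outcome depends only on $\alpha$ and $v/v_0$.

For small $v/v_0$, rescale the equations to $E=1$. The higher modes then form a perturbation that vanishes with $v$ and decays exponentially along the asymptotes. The turning point found in (i) has $u''>0$ by Eq. (S2), so it persists, as does the subsequent escape.

For large $v/v_0$, choose a closed interval inside $(0,\pi)$ with the initial angle in its interior. On this interval the force and torque are bounded by ${\rm const}\times e^{-kZ}$ for all $Z>0$. At large $Z$ this follows from Eq. (S1).

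At small $Z$, integrate the Magnus force along line 2. Its point at arc length $s$ from the axis lies at a distance $d=(Z^2+s^2\sin^2\alpha)^{1/2}$ from line 1. The singular part of the flow of line 1 contributes at most $Z/d^2$ to the axial force density and $s^2/d^2$ to the torque density, up to constants. Density gradients add only terms logarithmic in $d$. All these terms have uniformly bounded integrals.

As long as the speed exceeds $v/2$ and $\alpha$ stays in the interval, the relative change of speed and the change of angle are therefore $O(v_0^2/v^2)$. For large $v/v_0$ neither condition can fail before $Z=0$, and the lines reach contact.

## Shift in a fly-by

Consider nonspinning lines with speeds of order $L\hbar/(mR)$ whose projections remain a finite fraction of $R$ apart. The interaction is bounded and is smaller than the line energy by a factor $1/L$. To first order, the scattering map is generated by the integral of $U$ along the free motion,

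$$
\mathcal S=\int U\,dt=\frac{W}{|v_1-v_2|},\qquad \delta z_j=\frac{\partial\mathcal S}{\partial P_j},\qquad \delta l_j=-\frac{\partial\mathcal S}{\partial\theta_j}.
$$

Here $P_j=hn_1(\eta_j-1/2)$. If the projections do not intersect, $\eta_{12}$ equals one of $\eta_1$, $\eta_2$, $0$ and $\eta_1+\eta_2-1$. In each case $\mathcal S$ depends only on $P_1$ and $P_2$. Hence $\delta l_j=0$, and the shifts are independent of the angle.

For $D_1\subset D_2$, Eq. (10) gives $W=h^2n_1\eta_1(1-\eta_2)/m$. Differentiating $\mathcal S$ with $dv_1/dP_1=-1/M_1$ yields Eq. (11).
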